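\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newcommand{\XX}{\boldsymbol{X}}

\begin{document}

\title{Noether's axioms in power series rings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{13F25, 13B22, 13A15, 13E99}
\keywords{Power series ring, integrally closed domain, Mori domain, seminormal domain, semistar operation.}

\begin{abstract}
Krull domains are described by a semistar form of Noether's axioms, and they are stable under power series extensions. Neither integral closedness nor the chain condition on divisorial ideals is stable by itself. We determine exactly when the first property is preserved, a problem that goes back to Ohm (1966). For an arbitrary integral domain $D$, the ring $D[[X]]$ is integrally closed if and only if $D$ is integrally closed and $b^2u\in D$ implies $bu\in D$ whenever $b\in D$ and $u$ is almost integral over $D$. The same criterion holds for any set of indeterminates, and it has a version for arbitrary ring extensions. We also prove a Hilbert basis theorem for the $v$--operation: polynomial and power series rings over a seminormal Mori domain are Mori. In particular, the class of integrally closed Mori domains is closed under power series extensions.
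\end{abstract}

\maketitle

\section{Introduction and background results}

El Baghdadi, Fontana and Picozza \cite[Theorem 4.15]{EFP} characterized the semistar Dedekind domains by three axioms in the style of Noether: a chain condition, dimension one, and integral closedness. For the $v$--operation these are the Krull domains, and a power series ring over a Krull domain is again Krull. The theory of \cite{EFP} also treats classes in which only some of the axioms hold, such as Pr\"ufer $\star$--multiplication domains and $\star$--Noetherian domains. For such classes the passage to power series raises two old problems.

The first is to decide when $D[[X]]$ is integrally closed. Seidenberg \cite{Se} observed that this can fail for an integrally closed $D$. Ohm \cite{Oh} showed that the property lies strictly between ``$D$ is completely integrally closed'' and ``$D$ is integrally closed and Archimedean''. Watkins \cite{Wa} studied the question for ring extensions. Anderson, Dobbs and Roitman \cite{ADR} solved the analogous problem for the equations $T^n=f$, by conditions on conductors. To our knowledge, no necessary and sufficient condition has been available for general integral equations. We prove the following (Theorem \ref{thm:domain}).

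\medskip
\noindent\textbf{Theorem A.} \emph{Let $D$ be an integral domain. Then $D[[X]]$ is integrally closed if and only if $D$ is integrally closed and $(D:_Du)$ is a radical ideal for each $u$ almost integral over $D$. In this case, every power series ring over $D$, in any set of indeterminates, is integrally closed.}
\medskip

The necessity of a condition of this kind, and the method of proving it by extracting roots, come from \cite{Oh,Wa,ADR}. The new part is the sufficiency. It rests on a form of Eisenstein's theorem on algebraic power series that is valid over every reduced ring.

The second problem is the Hilbert basis theorem for the $v$--Noetherian, or Mori, domains. Querr\'e \cite{Qu} proved that $D[X]$ is Mori if $D$ is an integrally closed Mori domain. Roitman obtained the same conclusion for Mori domains containing an uncountable field \cite{Ro1}, and showed that it fails in general \cite{Ro2}. In his example $D[[X]]$ is not Mori either. As far as we know, it has remained open whether Querr\'e's theorem holds for power series; see \cite{Ba2} for a survey. We show that it does, under a weaker hypothesis (Theorem \ref{thm:basis}).

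\medskip
\noindent\textbf{Theorem B.} \emph{Polynomial rings and power series rings over a seminormal Mori domain, in any set of indeterminates, are Mori domains.}
\medskip

Section 2 contains the proof of Theorem A. In Section 3 we describe a seminormal Mori domain, near each nonzero element, by finitely many discrete valuations and finitely many gluings. This description is modelled on Traverso's theorem \cite{Tr} and on Barucci's work on seminormal Mori domains \cite{Ba1}. Working with one element at a time avoids any hypothesis on the conductor. In Section 4 we prove Theorem B and combine the two theorems.

\bigskip
\centerline{$\ast\quad\ast\quad\ast$}
\bigskip

Rings are commutative with identity, and $D$ is an integral domain with quotient field $K$. An element $u\in K$ is \emph{almost integral} over $D$ if $cD[u]\subseteq D$ for some nonzero $c\in D$. These elements form a ring, denoted by $\widehat D$. For a fractional ideal $I$ we put $I^{-1}:=(D:I)$ and $I^v:=(D:I^{-1})$, and we call $I$ \emph{divisorial} if $I=I^v$. A \emph{Mori domain} is a domain with the ascending chain condition on integral divisorial ideals.

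Semistar operations appear only in the applications, with the notation of \cite{EFP}. In particular, $\mathcal M(\star_f)$ is the set of quasi--$\star_f$--maximal ideals, and $D^{\tilde\star}=\bigcap\{D_M\mid M\in\mathcal M(\star_f)\}$.

Let $A$ be a ring and $\XX$ a set of indeterminates. By $A[[\XX]]$ we mean the ring of \emph{all} formal sums of monomials in $\XX$ with coefficients in $A$. For a totally ordered abelian group $\Gamma$, we denote by $A[[\Gamma]]$ the ring of series $y=\sum_{\gamma\ge0}y_\gamma X^\gamma$ with well ordered support. Well order $\XX$, and order $\Gamma=\mathbb Z^{(\XX)}$ by the sign of the last nonzero coordinate. Then the monomials are well ordered, compatibly with multiplication, and $A[[\XX]]$ is a subring of $A[[\Gamma]]$.

We use the following known facts.

\begin{prop}\label{prop:known}
\begin{enumerate}
\item[(1)] \cite{Gi} If $V$ is a field or a Krull domain, then $V[[\XX]]$ is a Krull domain. In particular, it is Mori and integrally closed.
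\item[(2)] \cite{BG,Ba2} Let $D$ be a Mori domain. Its maximal divisorial ideals $P$ are prime, each nonzero element lies in only finitely many of them, and $D=\bigcap_PD_P$. Each localization of $D$ is Mori. Each nonzero fractional ideal $I$ contains a finitely generated $F$ with $F^{-1}=I^{-1}$.
\item[(3)] \cite[Theorem 11.43]{La} A reduced ring with the descending chain condition on annihilator ideals has only finitely many minimal primes.
\end{enumerate}
\end{prop}

The domain $D$ is \emph{seminormal} if $x\in K$ and $x^2,x^3\in D$ imply $x\in D$. In this case $x\in D$ as soon as $x^m\in D$ for all large $m$. Otherwise, the last power of $x$ outside $D$ would have its square and its cube in $D$. We record a standard consequence.

\begin{lemma}\label{lem:cond}
If $D$ is seminormal and $T$ is an overring of $D$, then $(D:T)$ is a radical ideal of $T$.
\end{lemma}

\begin{proof}
Let $x,t\in T$ with $x^n\in(D:T)$. Then $(xt)^m\in D$ for all $m\ge n$, so $xt\in D$.
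\end{proof}

\section{Integrally closed power series rings}

We say that a ring extension $A\subseteq B$ has \emph{radical conductors} if $(A:_Au)$ is a radical ideal of $A$ for each $u\in B$. Equivalently,
\[
b\in A,\quad u\in B,\quad b^2u\in A\quad\Longrightarrow\quad bu\in A.
\]
The first lemma shows why this condition is necessary.

\begin{lemma}\label{lem:roots}
Let $A\subseteq B$ be rings, and let $b\in A$ and $u\in B$ satisfy $b^2u\in A$. For $n=2,3$ there is a series $h_n\in A[u][[X]]$ such that $h_n^n\in A[X]$ and the coefficient of $X$ in $h_n$ is $nbu$. In particular, if $h_2,h_3\in A[[X]]$, then $bu\in A$.
\end{lemma}

\begin{proof}
Let $w_2,w_3\in t\mathbb Z[[t]]$ be the solutions of
\[
w_2+w_2^2=t,\qquad w_3+3w_3^2+3w_3^3=t.
\]
Then $w_n\equiv t\pmod{t^2}$ and $(1+nw_n)^n=1+n^2t$. Put $h_n:=b(1+nw_n(uX))$. We have $h_n^n=b^n+n^2b^nuX\in A[X]$. For the last statement, note that $bu=3bu-2bu$.
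\end{proof}

The next lemma is the version of Eisenstein's theorem mentioned in the introduction. Its proof follows Newton's algorithm. The point is that a new denominator is needed only when a degree drops, so finitely many denominators suffice.

\begin{lemma}\label{lem:eis}
Let $A$ be a nonzero reduced ring that is integrally closed in a ring $B$. Let $y\in B[[\Gamma]]$ be a root of a nonzero polynomial $F\in A[[\Gamma]][T]$. Then there is a nonzero $e\in A$ such that each coefficient of $y$ is multiplied into $A$ by some power of $e$.
\end{lemma}

\begin{proof}
Let $G\in A[[\Gamma]][T]$ be nonzero, and let $\mu$ be the least exponent of $X$ occurring in $G$. Denote by $\operatorname{in}(G)\in A[T]$ the coefficient of $X^\mu$. If $z\in B[[\Gamma]]$ and $G(z)=0$, then $\operatorname{in}(G)(z_0)=0$.

Let $d$ be the degree and $c$ the leading coefficient of $\operatorname{in}(F)$. Since $\operatorname{in}(F)$ has the root $y_0$, we have $d\ge1$. We argue by induction on $d$, for all pairs $A\subseteq B$ at once. After dividing $F$ by a power of $X$, we may assume that $\operatorname{in}(F)$ is the coefficient of $X^0$.

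The ring $A_c$ is nonzero, reduced, and integrally closed in $B_c$. If $e'/c^m$ has the required property for $A_c\subseteq B_c$, then $ce'$ has it for $A\subseteq B$. So we may assume that $c$ is a unit. Then $y_0$ is integral over $A$, and hence $y_0\in A$.

If $y\in A[[\Gamma]]$, take $e=1$. Otherwise let $\varepsilon>0$ be the least exponent with $y_\varepsilon\notin A$, and write
\[
y=s+X^\varepsilon z,\qquad s\in A[[\Gamma]],\quad z\in B[[\Gamma]],\quad s_0=y_0,\quad z_0=y_\varepsilon .
\]
Write $F(s+T)=\sum_ig_iT^i$. The constant terms of the series $g_i$ are the coefficients of $\operatorname{in}(F)(y_0+T)$. Thus $g_d$ has constant term $c$, and $g_i$ has constant term $0$ for $i>d$. Now consider
\[
G(T):=F(s+X^\varepsilon T)=\sum_ig_iX^{i\varepsilon}T^i\in A[[\Gamma]][T].
\]
It contains the term $cX^{d\varepsilon}T^d$, and its terms of degree $i>d$ in $T$ involve only exponents greater than $d\varepsilon$. Hence either $\operatorname{in}(G)$ has degree less than $d$, or it has degree $d$ and leading coefficient $c$. Since $G(z)=0$, the second case would make $z_0$ integral over $A$, whereas $z_0\notin A$. So the induction hypothesis applies to $z$ and $G$. The element $e$ that it provides also works for $y$.
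\end{proof}

\begin{thm}\label{thm:relative}
Let $A\subseteq B$ be an extension of rings. The following are equivalent:
\begin{enumerate}
\item[(1)] $A[[X]]$ is integrally closed in $B[[X]]$.
\item[(2)] $A$ is integrally closed in $B$, and $A[[X]]$ contains each element of $B[[X]]$ whose square or cube lies in $A[[X]]$.
\item[(3)] $A$ is integrally closed in $B$, and $A\subseteq B$ has radical conductors.
\item[(4)] $A[[\Gamma]]$ is integrally closed in $B[[\Gamma]]$, for each totally ordered abelian group $\Gamma$.
\item[(5)] $A[[\XX]]$ is integrally closed in $B[[\XX]]$, for each set $\XX$.
\end{enumerate}
\end{thm}

\begin{proof}
(5) $\Rightarrow$ (1) $\Rightarrow$ (2) is clear, and (2) $\Rightarrow$ (3) follows from Lemma \ref{lem:roots}.

(4) $\Rightarrow$ (5). For $\Gamma=\mathbb Z^{(\XX)}$ we have $A[[\XX]]=A[[\Gamma]]\cap B[[\XX]]$.

(3) $\Rightarrow$ (4). Let $y\in B[[\Gamma]]$ be integral over $A[[\Gamma]]$, and let $S$ be the $A$--algebra generated by the coefficients of $y$. Put
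\[
C:=(A:_AS)=\bigcap_{u\in S}(A:_Au).
\]
This is an ideal of $S$ and a radical ideal of $A$. Suppose that $S\ne A$. Then $A/C$ is a nonzero reduced ring. It is integrally closed in $S/C$: if $g\in A[T]$ is monic of positive degree, $u\in S$ and $g(u)\in C$, then $u$ is integral over $A$, so $u\in A$.

The image of $y$ in $(S/C)[[\Gamma]]$ is a root of a monic polynomial over $(A/C)[[\Gamma]]$. By Lemma \ref{lem:eis}, there is $e\in A\smallsetminus C$ such that each coefficient of $y$ is multiplied into $A+C=A$ by a power of $e$. The same is then true of each $u\in S$. Since $(A:_Au)$ is radical, we get $eu\in A$ for each $u\in S$. Thus $e\in C$, a contradiction. Hence $S=A$.
\end{proof}

\begin{thm}\label{thm:domain}
Let $D$ be an integral domain. The following are equivalent:
\begin{enumerate}
\item[(1)] $D[[X]]$ is integrally closed.
\item[(2)] $D$ is integrally closed and $D[[X]]$ is root closed.
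\item[(3)] $D$ is integrally closed and $D\subseteq\widehat D$ has radical conductors.
\item[(4)] $D[[\XX]]$ is integrally closed, for each set $\XX$.
\end{enumerate}
\end{thm}

\begin{proof}
(4) $\Rightarrow$ (1) $\Rightarrow$ (2) is clear, since $D=K\cap D[[X]]$.

(2) $\Rightarrow$ (3). Let $b\in D$ and $u\in\widehat D$ with $b^2u\in D$. Choose $c\ne0$ with $cD[u]\subseteq D$. The series $h_n$ of Lemma \ref{lem:roots} satisfy $ch_n\in D[[X]]$, so they lie in the quotient field of $D[[X]]$. By (2) they lie in $D[[X]]$, and hence $bu\in D$.

(3) $\Rightarrow$ (4). Put $R:=D[[\XX]]$, and let $y$ be an element of the quotient field of $R$ that is integral over $R$. By Theorem \ref{thm:relative}, it is enough to show that $y\in\widehat D[[\XX]]$. We have $y\in K[[\XX]]$ by Proposition \ref{prop:known}(1), and there is a nonzero $g\in R$ with $gy^n\in R$ for all $n$. We show that these two properties imply $y\in\widehat D[[\XX]]$.

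To examine a given coefficient, we may set all but finitely many indeterminates equal to zero, keeping that coefficient and keeping $g$ nonzero. So assume that $\XX$ is finite. Order the monomials by degree and then lexicographically. Suppose that $\nu$ is the least monomial with $y_\nu\notin\widehat D$, and let $s$ be the sum of the terms of $y$ before $\nu$. Then $s$ is a polynomial over $\widehat D$, so it is almost integral over $R$. Hence so is $y-s$. Choose a nonzero $h\in R$ with $h(y-s)^n\in R$ for all $n$, and let $c$ be its first nonzero coefficient. Comparing first coefficients gives $cy_\nu^n\in D$ for all $n$, a contradiction.
\end{proof}

We apply the criterion to the classes considered in \cite{EFP}. Part (1) below concerns Noether's axioms without the chain condition. For Pr\"ufer domains, part (2) is contained in \cite{ADR}.

\begin{cor}\label{cor:semistar}
Let $\star$ be a semistar operation on $D$, and put $T:=D^{\tilde\star}$.
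\begin{enumerate}
\item[(1)] If $\tilde\star\mbox{-}\dim(D)=1$ and $T$ is integrally closed, then $T[[\XX]]$ is integrally closed. In particular, power series rings over a one-dimensional integrally closed domain are integrally closed.
\item[(2)] If $D$ is a P$\star$MD, then $T[[X]]$ is integrally closed if and only if $T$ is completely integrally closed.
\end{enumerate}
\end{cor}

\begin{proof}
For $M\in\mathcal M(\star_f)$, the ring $D_M$ is a localization of $T$.

(1) Each $D_M$ is integrally closed, and it is one-dimensional by \cite[Lemma 2.11]{EFP}. Since $T[[\XX]]=\bigcap_MD_M[[\XX]]$, it suffices to treat a one-dimensional local integrally closed domain $D$. For $u\in\widehat D$, the ideal $(D:D[u])$ is nonzero, and it is radical by Lemma \ref{lem:cond}. So it contains the maximal ideal. Therefore $(D:_Du)$ contains the maximal ideal too, and is radical. Apply Theorem \ref{thm:domain}.

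(2) The ``if'' part is immediate from Theorem \ref{thm:domain}. Conversely, let $u\in\widehat T$ and $I:=(T:_Tu)$. If $b\in I$, then $b^2u^2\in T$, so $bu^2\in T$ by Theorem \ref{thm:domain}. Thus $uI\subseteq I$. Each $D_M$ is a valuation domain, so $ID_M=(D_M:_{D_M}u)$ is a nonzero principal ideal. Hence $u\in D_M$ for all $M$, that is, $u\in T$.
\end{proof}

\begin{ex}
Let $k$ be a field, and put $D:=k[s,su]+t\,k[s,t,u]\subseteq k[s,t,u]$. This domain is Archimedean. It is integrally closed, because $k[s,t,u]$ and $k[s,su]$ are. We have $u^2\in\widehat D$ and $s^2u^2\in D$, but $su^2\notin D$. So $D[[X]]$ is not integrally closed, and the criterion exhibits the gap found by Ohm.
\end{ex}

\section{Seminormal Mori domains}

Let $R$ be a domain and $0\ne f\in R$. We say that $R$ is \emph{Mori at $f$} if the integral divisorial ideals containing $f$ satisfy the ascending chain condition. Thus $R$ is Mori if and only if it is Mori at each nonzero element. An \emph{$f$--ladder} in $R$ is a sequence of pairs $(x_n,y_n)_{n\ge1}$ of elements of $R$ such that
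\[
x_ny_m\in fR\quad(m<n),\qquad x_ny_n\notin fR .
\]
The next lemma restates Roitman's description of the Mori property by annihilators in $R/fR$ \cite{Ro1}.

\begin{lemma}\label{lem:ladder}
The domain $R$ is Mori at $f$ if and only if it has no $f$--ladder.
\end{lemma}

\begin{proof}
Given a ladder, put $I_n:=(f,y_1,\dots,y_{n-1})^v$. Then $x_n/f\in I_n^{-1}\smallsetminus I_{n+1}^{-1}$, so the chain $(I_n)$ is strictly increasing. Conversely, let $f\in I_1\subsetneq I_2\subsetneq\cdots$ be integral divisorial ideals. Choose $z_n\in I_n^{-1}$ and $y_n\in I_{n+1}$ with $z_ny_n\notin R$. Then $(fz_n,y_n)_n$ is an $f$--ladder.
\end{proof}

We say that $R$ is a \emph{gluing} of a domain $S$ if $R=\varphi^{-1}(k)$, where $\varphi:S\to L$ is a ring homomorphism to a finite product of fields and $k$ is a subfield of $L$ with the same identity.

\begin{lemma}\label{lem:permanence}
Let $R$ be a domain and $0\ne f\in R$. Then $R$ is Mori at $f$ in each of the following cases:
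\begin{enumerate}
\item[(1)] $fR=R\cap fS_1\cap\dots\cap fS_r$, where the $S_j$ are domains that contain $R$ and are Mori at $f$.
\item[(2)] $R$ is a gluing of a domain $S$ that is Mori at $f$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $(x_n,y_n)_n$ is an $f$--ladder in $R$.

(1) For some $j$ we have $x_ny_n\notin fS_j$ for infinitely many $n$. These pairs form an $f$--ladder in $S_j$, a contradiction.

(2) The divisorial ideals $((f,y_1,\dots,y_m)S)^v$ of $S$ are constant from some $m=m_0$ on. Hence $x_ny_m/f\in S$ for all $n>m_0$ and all $m$. For $n,m>m_0$, put $c_{n,m}:=\varphi(x_ny_m/f)$. Then $c_{n,m}\in k$ for $m<n$, while $c_{n,n}\notin k$.

In particular $c_{n,n}\ne0$. Since $L$ has finitely many factors, there are $m_0<m<n<l$ with $c_{m,m}c_{l,l}\ne0$. From $c_{l,m}c_{m,l}=c_{m,m}c_{l,l}$ we see that $c_{l,m}$ is a nonzero element of $k$. The identity
\[
c_{n,n}\,c_{l,m}=c_{n,m}\,c_{l,n}
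\]
now gives $c_{n,n}\in k$, a contradiction.
\end{proof}

\begin{thm}\label{thm:structure}
Let $D$ be an integral domain. The following are equivalent:
\begin{enumerate}
\item[(1)] $D$ is a seminormal Mori domain.
\item[(2)] For each nonzero $a\in D$ there are rank-one discrete valuation overrings $V_1,\dots,V_r$ of $D$ and rings
\[
D=B_t\subseteq\dots\subseteq B_1\subseteq B_0=D[1/a]\cap V_1\cap\dots\cap V_r\qquad(r,t\ge0)
\]
such that each $B_{i+1}$ is a gluing of $B_i$.
\end{enumerate}
\end{thm}

\begin{proof}
(2) $\Rightarrow$ (1). We have $aB_0=B_0\cap\bigcap_jaV_j$. By Lemma \ref{lem:permanence}, the rings $B_0,B_1,\dots,B_t=D$ are Mori at $a$. So $D$ is Mori.

Let $x\in K$ with $x^2,x^3\in D$, and choose $a\neq0$ with $ax\in D$. Then $x\in B_0$. If an element of a product of fields has its square and its cube in a subfield $k$, then it lies in $k$. So $x\in B_i$ implies $x\in B_{i+1}$, and we get $x\in D$.

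(1) $\Rightarrow$ (2). Consider the overring
\[
B:=\{x\in K\mid a^nD[x]\subseteq D\text{ for some }n\ge0\}\subseteq D[1/a].
\]
If $x\in B$, then $(ax)^m\in D$ for all large $m$, so $ax\in D$. Thus $aB\subseteq D$.

\textbf{Claim 1.} \emph{$B$ is a Mori domain.}

Put $J:=(D:B)$, so that $a\in J$. Then $(D:J)=(D:BJ)=(J:J)$. This is a ring containing $B$, and $a(J:J)\subseteq D$. Hence it equals $B$. So every divisorial ideal $(B:I)=(D:JI)$ of $B$ is a divisorial fractional ideal of $D$. The integral ones lie in $a^{-1}D$, and the claim follows.

\textbf{Claim 2.} \emph{If $P$ is a maximal divisorial ideal of $B$ containing $a$, then $B_P$ is a rank-one discrete valuation domain.}

Choose $z\in(B:P)\smallsetminus B$. If $zP\subseteq P$, then $az^m\in B$ and $a^2z^m\in D$ for all $m$. This gives $z\in B$, which is false. So there is $p\in P$ with $zp\in B\smallsetminus P$. For $x\in P$ we have $x=p\,(zx)/(zp)$, and hence $PB_P=pB_P$. The domain $B_P$ is Mori, so its principal ideals satisfy the ascending chain condition. Therefore $\bigcap_np^nB_P=0$, which proves the claim.

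Let $V_1,\dots,V_r$ be the finitely many rings $B_P$ of Claim 2. The localizations of $B$ at the other maximal divisorial ideals contain $D[1/a]$. By Proposition \ref{prop:known}(2), we have $B=D[1/a]\cap\bigcap_jV_j$. Put $B_0:=B$.

\textbf{Claim 3.} \emph{If $S$ is a ring with $D\subsetneq S\subseteq B$, then $S$ has a gluing $S'\supseteq D$ with $(D:S)\subsetneq(D:S')$.}

Put $C:=(D:S)$. The ring $S/C$ is nonzero, and it is reduced by Lemma \ref{lem:cond}. For an ideal $I\supseteq C$ of $S$ we have $(C:_SI)=S\cap(D:I)$. Along an ascending chain of such ideals, the divisorial ideals $(D:(D:I))\subseteq a^{-1}D$ become constant. So $S/C$ has the descending chain condition on annihilators. By Proposition \ref{prop:known}(3), $C=Q_1\cap\dots\cap Q_n$ with $Q_j$ prime in $S$.

Let $\mathfrak p$ be minimal among the primes $Q_j\cap D$. Number the $Q_j$ so that $Q_j\cap D=\mathfrak p$ exactly for $j\le m$. Let $L$ be the product of the quotient fields of $S/Q_1,\dots,S/Q_m$, and let $\varphi:S\to L$ be the natural map. Embed the quotient field $k$ of $D/\mathfrak p$ diagonally in $L$, and put $S':=\varphi^{-1}(k)$. Then $D\subseteq S'$.

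By the minimality of $\mathfrak p$, there is $e\in D\smallsetminus\mathfrak p$ lying in all $Q_j$ with $j>m$. Let $x\in S'$. There are $d\in D$ and $s\in D\smallsetminus\mathfrak p$ with $sx-d\in Q_1\cap\dots\cap Q_m$. Then $e(sx-d)\in C\subseteq D$, and so $x\in D_{\mathfrak p}$.

Thus $S'\subseteq D_{\mathfrak p}$. By Proposition \ref{prop:known}(2), $(D:S')=(D:F)$ for a finitely generated $D$--submodule $F$ of $S'$. A common denominator of $F$ outside $\mathfrak p$ shows that $(D:S')\not\subseteq\mathfrak p$. Since $C\subseteq\mathfrak p$, Claim 3 follows.

Starting from $B_0$, apply Claim 3 as long as $B_i\ne D$. The ideals $(D:B_i)$ form a strictly increasing chain of integral divisorial ideals of $D$. So the process reaches $D$ after finitely many steps.
\end{proof}

The next consequence links this section with Theorem \ref{thm:domain}. Compare the result of \cite{ADR} that root closedness passes from a Mori domain to its power series ring.

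\begin{cor}\label{cor:radical}
If $D$ is a seminormal Mori domain, then $D\subseteq\widehat D$ has radical conductors.
\end{cor}

\begin{proof}
Given an element of $\widehat D$, choose $a\ne0$ that multiplies all its powers into $D$, and apply Theorem \ref{thm:structure}. The element lies in $D[1/a]$ and in each $V_j$, hence in $B_0$. So it suffices to show, by induction on $i$, that $B_i\subseteq B_0$ has radical conductors. This is trivial for $i=0$.

Write $B_{i+1}=\varphi^{-1}(k)$. Let $b\in B_{i+1}$ and $u\in B_0$ with $b^2u\in B_{i+1}$. The induction hypothesis gives $bu\in B_i$. Then $b^2u^2\in B_i$, so it also gives $bu^2\in B_i$. If $\varphi(b)\ne0$, then $\varphi(bu)=\varphi(b^2u)/\varphi(b)\in k$. If $\varphi(b)=0$, then $\varphi(bu)^2=\varphi(b)\varphi(bu^2)=0$, so $\varphi(bu)=0$. In both cases $bu\in B_{i+1}$.
\end{proof}

\section{Power series rings over Mori domains}

We need two observations. The first shows that division by a fixed power series involves a single element of $D$. The second shows that gluings pass to power series.

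\begin{lemma}\label{lem:series}
\begin{enumerate}
\item[(1)] Let $0\ne f\in D[[\XX]]$, and let $a$ be the coefficient of the least monomial of $f$. If $g\in K[[\XX]]$ and $fg\in D[1/a][[\XX]]$, then $g\in D[1/a][[\XX]]$.
\item[(2)] If $R$ is a gluing of $S$, then $R[[\XX]]$ is a gluing of $S[[\XX]]$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\mu$ be the least monomial of $f$. Suppose that $\nu$ is the least monomial with $g_\nu\notin D[1/a]$. The coefficient of $\mu\nu$ in $fg$ is $ag_\nu$ plus a finite sum of products $f_{\mu'}g_{\nu'}$ with $\nu'<\nu$. Hence $ag_\nu\in D[1/a]$, a contradiction.

(2) Let $R=\varphi^{-1}(k)$, with $\varphi:S\to L=\prod_jL_j$. Let $L'$ be the product of the quotient fields of the domains $L_j[[\XX]]$. The quotient field $k'$ of $k[[\XX]]$ embeds diagonally in $L'$, and $\varphi$ induces a map $\Phi:S[[\XX]]\to L[[\XX]]\subseteq L'$. To obtain $\Phi^{-1}(k')=R[[\XX]]$, it suffices to check that $L[[\XX]]\cap k'=k[[\XX]]$.

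Let $g\in L[[\XX]]$ and $sg=h$, with $s,h\in k[[\XX]]$ and $s\ne0$. Apply a $k$--linear projection $\pi:L\to k$ to all coefficients. We get $s\,\pi(g)=h$. Since $s$ is invertible in $L'$, it follows that $g=\pi(g)\in k[[\XX]]$.
\end{proof}

\begin{thm}\label{thm:basis}
Let $D$ be a seminormal domain and $\XX$ a set of indeterminates. The following are equivalent:
\begin{enumerate}
\item[(1)] $D$ is a Mori domain.
\item[(2)] $D[\XX]$ is a Mori domain.
\item[(3)] $D[[\XX]]$ is a Mori domain.
\end{enumerate}
\end{thm}

\begin{proof}
(1) $\Rightarrow$ (3). Let $0\ne f\in D[[\XX]]$, and let $a$ be the coefficient of its least monomial. Take the rings $V_j$ and $B_i$ that Theorem \ref{thm:structure} associates with $a$. By Lemma \ref{lem:series}(1),
\[
fB_0[[\XX]]=B_0[[\XX]]\cap fK[[\XX]]\cap fV_1[[\XX]]\cap\dots\cap fV_r[[\XX]].
\]
The rings $K[[\XX]]$ and $V_j[[\XX]]$ are Mori by Proposition \ref{prop:known}(1). So $B_0[[\XX]]$ is Mori at $f$, by Lemma \ref{lem:permanence}(1). By Lemma \ref{lem:series}(2), each $B_{i+1}[[\XX]]$ is a gluing of $B_i[[\XX]]$, and all these rings contain $f$. Applying Lemma \ref{lem:permanence}(2) $t$ times, we find that $D[[\XX]]$ is Mori at $f$. Since $f$ is arbitrary, $D[[\XX]]$ is Mori.

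(3) $\Rightarrow$ (2). The ring $K[\XX]$ is factorial, and $D[\XX]=D[[\XX]]\cap K[\XX]$. Apply Lemma \ref{lem:permanence}(1).

(2) $\Rightarrow$ (1). Use Lemma \ref{lem:permanence}(1) and the equality $aD=D\cap aD[\XX]$.
\end{proof}

Combining the two main theorems, we obtain the power series version of Querr\'e's theorem.

\begin{cor}\label{cor:querre}
Let $D$ be an integral domain and $\XX$ a set of indeterminates. The following are equivalent:
\begin{enumerate}
\item[(1)] $D$ is an integrally closed Mori domain.
\item[(2)] $D[[\XX]]$ is an integrally closed Mori domain.
\end{enumerate}
\end{cor}

\begin{proof}
(1) $\Rightarrow$ (2) follows from Theorem \ref{thm:basis}, Corollary \ref{cor:radical} and Theorem \ref{thm:domain}. The converse follows from $D=K\cap D[[\XX]]$ and Lemma \ref{lem:permanence}(1).
\end{proof}

Seminormality is needed only where $D$ fails to be Noetherian.

\begin{cor}\label{cor:mixed}
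Let $D$ be a Mori domain such that $D_P$ is seminormal or Noetherian, for each maximal divisorial ideal $P$. Then $D[[X_1,\dots,X_n]]$ is a Mori domain.
\end{cor}

\begin{proof}
Put $\XX:=\{X_1,\dots,X_n\}$, and let $f$ and $a$ be as in Lemma \ref{lem:series}(1). Let $P_1,\dots,P_r$ be the maximal divisorial ideals containing $a$. Then $D=D[1/a]\cap\bigcap_jD_{P_j}$, and hence
\[
fD[[\XX]]=D[[\XX]]\cap fK[[\XX]]\cap\bigcap_jfD_{P_j}[[\XX]].
\]
Each $D_{P_j}[[\XX]]$ is Mori, either by Theorem \ref{thm:basis} or because it is Noetherian. Apply Lemma \ref{lem:permanence}(1).
\end{proof}

\begin{rem}
\textbf{(1)} By \cite{Ro2}, seminormality cannot simply be omitted from Theorem \ref{thm:basis}. It is not a necessary condition for the ascent, as Noetherian domains show. We do not characterize the non-seminormal Mori domains whose power series rings are Mori.

\textbf{(2)} Corollary \ref{cor:querre} cannot be strengthened to yield a Krull domain: the domain $k+YL[[Y]]$, with $k\subsetneq L$ fields and $k$ algebraically closed in $L$, is integrally closed and Mori but not Krull \cite[Remark 4.17]{EFP}. The same remark asks whether a (semi)star operation $\star$ with $\star_f\ne t$ can satisfy the following conditions: $D$ is $\star$--Noetherian, $\star_f\mbox{-}\dim(D)=1$, and $(F^\star:F^\star)=D$ for each nonzero finitely generated ideal $F$.

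It cannot. For each nonzero ideal $I$ we have $I^\star=F^\star$ with $F$ finitely generated, so $(I:I)=D$. Thus $D$ is completely integrally closed and Mori, that is, Krull. Each maximal $\star_f$--ideal contains a height-one prime. This prime is a $t$--ideal, hence a $\star_f$--ideal, so the two coincide by the dimension hypothesis. Therefore $D$ is $\star$--almost Dedekind, and $\star_f=t$ by \cite[Proposition 2.4]{EFP}.
\end{rem}

\end{document}
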